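\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Restated}{Proposition \ref{prop:jac}}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\HN}{\mathcal H^N}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\bX}{\overline X}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tF}{\widetilde F}
\newcommand{\tf}{\widetilde f}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

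\title[A short proof of entropy rigidity]{A short proof of volume entropy rigidity for $\RCD$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the entropy--volume inequality, and of its equality case, for maps from non-collapsed $\RCD$ spaces to negatively curved locally symmetric manifolds. This result was stated by Connell, Dai, N\'u\~nez-Zimbr\'on, Perales, Su\'arez-Serrato and Wei. We use a single natural map and an elementary determinant estimate that covers all rank one targets at once. At equality the map is a submetry. This makes Lipschitz volume rigidity unnecessary and removes one hypothesis. The homological index in the original statement must be divided by an integer $m(X)$, which is at most one for locally contractible spaces. An example shows that the inequality is false without this correction.
\end{abstract}

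\maketitle
\tableofcontents

\section{Introduction}

The \emph{volume entropy} of a metric measure space $(Z,d,\mathfrak m)$ is the growth rate
\[
h(Z)=\limsup_{R\to\infty}\frac1R\log\mathfrak m(B(z,R)),
\]
which is the same for all $z\in Z$. Besson, Courtois and Gallot \cite{BCG95} proved that, on a closed manifold of dimension at least three, a negatively curved locally symmetric metric minimizes the entropy of the universal cover among metrics of the same volume, and they characterized equality. Connell, Dai, N\'u\~nez-Zimbr\'on, Perales, Su\'arez-Serrato and Wei \cite{Source} extended this to non-collapsed $\RCD$ spaces. Here we give a shorter proof of their extension and correct its statement.

Let $(X,d,\HN)$ be an $\RCD(K,N)$ space without boundary, and let $f:X\to Y$ be a continuous map to a closed orientable $N$-manifold. Write $\tY$ for the universal cover of $Y$, and $\bX$ for the cover of $X$ with fundamental group $\ker f_*$. Following \cite{Source}, put
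\[
\ind_\pi(f)=[\pi_1(Y):f_*\pi_1(X)],\qquad \ind_H(f)=[H_N(Y):f_*H_N(X)],
\]
where homology is singular with integer coefficients, and an infinite index is recorded as $0$.

A third integer depends only on $X$. There is a connected open manifold $M\subset X$ of full measure, and for $x\in M$ the image of
\[
H_N(X)\longrightarrow H_N(X,X\setminus\{x\})\cong\Z
\]
is $m(X)\Z$, with $m(X)\ge0$ independent of $x$. We will see that $\ind_H(f)$ is a multiple of $m(X)$. The \emph{reduced index} is
\[
\ind(f)=\ind_H(f)/m(X),
\]
taken to be $0$ if $m(X)=0$. If $X$ is locally contractible, for instance a manifold, an orbifold or an Alexandrov space, then $m(X)\le1$ and $\ind(f)=\ind_H(f)$; see Remark \ref{rem:lc}.

\begin{Theorem}\label{thm:main}
Let $K\in\R$ and let $N\ge3$ be an integer. Suppose that $(X,d,\HN)$ is an $\RCD(K,N)$ space without boundary and that $Y$ is a closed orientable locally symmetric $N$-manifold of negative curvature. Every continuous map $f:X\to Y$ satisfies
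\begin{equation}\label{eq:main}
h(\bX)^N\,\HN(X)\ \ge\ \ind(f)\,h(\tY)^N\,\HN(Y).
\end{equation}
If equality holds and $\ind(f)>0$, then, after a dilation, $X$ is a locally symmetric manifold and $f$ is homotopic to a Riemannian covering of degree $\ind(f)=\ind_H(f)=\ind_\pi(f)$.
\end{Theorem}

\begin{Remark}
Theorem 1.1 of \cite{Source} is printed with $\ind_H(f)$ in \eqref{eq:main}, and its equality clause assumes $\ind_H(f)=\ind_\pi(f)$. We do not prove that literal statement, because it fails in two ways.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item A constant map from a round sphere gives equality, with both indices zero. So the equality clause needs a positive index. With this proviso the printed clause is contained in Theorem \ref{thm:main}, since $\ind_H(f)=\ind_\pi(f)>0$ forces $m(X)=1$ (Corollary \ref{cor:index}). Theorem \ref{thm:main} also shows that the two indices need not be assumed equal.
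\item When $m(X)\le1$, the printed inequality is exactly \eqref{eq:main}. The denominator $m(X)$ does occur in \cite[Section 3]{Source}, where it is set equal to $1$ because almost every point is a manifold point. This inference is not valid, as the next theorem shows.
\end{enumerate}
\end{Remark}

\begin{Theorem}\label{thm:example}
Let $Y$ be a closed orientable hyperbolic $7$-manifold. There are a compact $\RCD(K,7)$ space $(X,d,\mathcal H^7)$ without boundary, for some $K$, and a map $f:X\to Y$ such that $\ind_H(f)=m(X)\ge2$ and
\[
h(\bX)^7\,\mathcal H^7(X)<2\,h(\tY)^7\,\mathcal H^7(Y).
\]
\end{Theorem}

The Schwarz lemma and the stability theorem of \cite{Source} are not treated here.

\subsection{Earlier work on barycenters and plan of the paper}

Barycentric extensions go back to Douady--Earle \cite{DE}. For an arbitrary Riemannian domain, Besson--Courtois--Gallot \cite{BCG95} work with a family of maps indexed by exponents $s$ larger than the entropy, and pass to a limit in the equality case. Sambusetti \cite{Sam} adapted the method to intermediate covers. The proof in \cite{Source} follows this route. It quotes a determinant inequality from \cite[Appendix B]{BCG95}, whose Cayley case was repaired by Ruan \cite{Ruan}. It then proves uniform estimates as $s$ decreases, extracts a $1$-Lipschitz limit, and finishes with an extension of the Lipschitz volume rigidity theorem of Li--Wang \cite{LiWang}.

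For negatively curved domains, Besson--Courtois--Gallot \cite{BCG96} found a shorter argument with one map, built from Patterson--Sullivan measures. Storm \cite{Storm} carried it over to certain singular spaces and real hyperbolic targets by placing the measures on horofunctions. His paper is the closest precedent for ours. Related measures are studied by Coornaert \cite{Coo} and Ledrappier--Wang \cite{LW}. Our proof is shorter than that of \cite{Source} for three reasons.

\begin{enumerate}[leftmargin=*]
\item If the index is positive, $\bX$ is quasi-isometric to $\tY$. The construction of \cite{BCG96,Storm} therefore applies, and no limit of maps is needed.
\item At equality, horofunctions of $\bX$ are pullbacks of Busemann functions of $\tY$. Descending along them lifts geodesics, so the natural map is a submetry. Counting preimages then shows that it is a Riemannian covering.
\item The determinant inequality follows from Minkowski's determinant inequality and the symmetry of sectional curvature. The same short argument covers the real, complex, quaternionic and Cayley cases.
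\end{enumerate}
We have not found the arguments in (2) and (3) in the literature. We use no result of \cite{Source}, and we quote no Jacobian estimate or volume rigidity theorem.

Section \ref{sec:prelim} lists the background facts. Section \ref{sec:index} bounds the number of preimages by the index. Section \ref{sec:natural} constructs the natural map and derives \eqref{eq:main} from a Jacobian estimate, and Section \ref{sec:rigid} treats equality. Section \ref{sec:example} proves Theorem \ref{thm:example} and plays no part in the proof of Theorem \ref{thm:main}. The Jacobian estimate is proved in Section \ref{sec:jac}.

\section{Preliminaries}\label{sec:prelim}

Outside Section \ref{sec:example}, $X$ and $Y$ are as in Theorem \ref{thm:main}.

\subsection{\texorpdfstring{$\RCD$}{RCD} spaces without boundary}

The space $X$ is proper and geodesic, and $\HN$ is locally doubling with full support \cite{Sturm}. It is semi-locally simply connected \cite{Wang}, so ordinary covering theory applies. Covers carry the lifted length metric. We use four more facts.

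\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item At every point, $\lim_{r\to0}\HN(B(x,r))/(\omega_Nr^N)\le1$, where $\omega_N$ is the volume of the Euclidean unit ball \cite{DPG}.
\item For every $\eps>0$, almost all of $X$ is covered by countably many Borel sets that are $(1+\eps)$-biLipschitz to subsets of $\R^N$ \cite{MN}.
\item A local Poincar\'e inequality holds \cite{Raj}. Hence a locally Lipschitz function on a connected cover of $X$ is constant if its pointwise Lipschitz constant vanishes almost everywhere.
\item There is a connected open set $M\subset X$ which is a topological $N$-manifold and whose complement has Hausdorff dimension at most $N-2$ \cite[Theorem 1.7]{KM}. For almost every $x\in M$ and all small $r$, there are topological embeddings $\psi_r$ of the closed Euclidean $r$-ball into $M$ with $\psi_r(0)=x$ and
\[
d(\psi_r(a),\psi_r(a'))=|a-a'|+o(r)\quad\text{uniformly in }a,a'.
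\]
This is the Reifenberg theorem \cite[Appendix 1]{CC} at a regular point; see \cite{KM} for the $\RCD$ setting.
\end{enumerate}

\subsection{Differentials and the area formula}

Apply Rademacher's theorem and Kirchheim's metric differential \cite{Kir} in the charts of (R2). Almost every point then has a Euclidean tangent space $T_xX$ of dimension $N$, and a locally Lipschitz map to a Riemannian manifold has a differential almost everywhere, obeying the usual rules.

By doubling, if $x$ is a density point of a Borel set $U$, then every point of $B(x,r)$ is within $o(r)$ of $U$. In particular, for a locally Lipschitz function $u$, the norm $|d_xu|$ is almost everywhere the pointwise Lipschitz constant of $u$.

For locally Lipschitz $G:X\to Y$ put $\Jac G(x)=|\det d_xG|$. The area formula \cite{Kir} states that
\begin{equation}\label{eq:area}
\int_U\Jac G\,d\HN=\int_Y\#\bigl(G^{-1}(y)\cap U\bigr)\,d\HN(y)
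\end{equation}
for Borel $U\subset X$. Up to a null set, $\{\Jac G\ne0\}$ is a countable union of Borel sets on which $G$ is biLipschitz \cite[3.2.2]{Fed}.

\subsection{Geometry of the target}

Both sides of \eqref{eq:main} are scale invariant, so we normalize the maximal sectional curvature of $Y$ to be $-1$. Let $q=0,1,3,7$ according as $\tY$ is real, complex, quaternionic or Cayley hyperbolic. Then
\[
h_0:=h(\tY)=N-1+q,\qquad N\ge q+3.
\]
For a unit vector $v$, the Jacobi operator $R(\cdot,v)v$ on $v^\perp$ has the eigenvalue $-4$ with multiplicity $q$, and its other eigenvalues are $-1$. Let $\Pi_v$ be the orthogonal projection onto the $(-4)$-eigenspace.

For $\theta\in\partial\tY$, let $B_\theta$ be the Busemann function which vanishes at a fixed base point and decreases along rays toward $\theta$. At each point, $\theta\mapsto\nabla B_\theta$ is a homeomorphism onto the unit sphere, and
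\begin{equation}\label{eq:hess}
\Hess B_\theta=I-v\otimes v+\Pi_v,\qquad v=\nabla B_\theta.
\end{equation}
We also use the \v Svarc--Milnor lemma, the Morse lemma on quasi-geodesics \cite{BH}, and the density in $\partial\tY$ of every orbit of a cocompact lattice.

\section{The index and the number of preimages}\label{sec:index}

For $\alpha\in H_N(X)$ and $x\in M$, let $\alpha_x$ be the image of $\alpha$ in $H_N(X,X\setminus\{x\})\cong\Z$. Its absolute value is locally constant on $M$, hence constant. We call this value the \emph{multiplicity} $|\alpha|$. Thus $m(X)$ is the least positive multiplicity, or $0$ if there is none. A singular class is carried by a compact set and $M$ is dense, so $m(X)=0$ when $X$ is not compact.

The next lemma is of a familiar kind; compare \cite{CMMP} for local degrees of Lipschitz maps on metric manifolds.

\begin{Lemma}\label{lem:local}
Let $G:X\to Y$ be locally Lipschitz. For almost every $y\in Y$, the fiber $G^{-1}(y)$ is a closed discrete subset of $M$, and $G$ has local degree $\pm1$ at each of its points.
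\end{Lemma}

\begin{proof}
By \eqref{eq:area}, almost every fiber meets each compact set in finitely many points. Null sets and the set $\{\Jac G=0\}$ have null image. We may therefore assume that each $x\in G^{-1}(y)$ admits the embeddings of (R4) and is a density point of a set $U$ on which $G$ is biLipschitz.

On the closed unit ball of $\R^N$ put $G_r(a)=r^{-1}\exp_y^{-1}G(\psi_r(ra))$. Since the image of $\psi_r$ lies within $o(r)$ of $U$, there is a constant $C$ with
\[
C^{-1}|a-a'|-o(1)\le|G_r(a)-G_r(a')|\le C|a-a'|+o(1).
\]
Along a sequence $r\to0$, the maps $G_r$ thus converge uniformly to an embedding that fixes $0$. An embedding has degree $\pm1$ over an interior image point, so $G_r$ has degree $\pm1$ over $0$ for small $r$ in the sequence. Its only zero is $0$, because $x$ is isolated in its fiber.
\end{proof}

\begin{Proposition}\label{prop:count}
The index $\ind_H(f)$ is a multiple of $m(X)$. Every locally Lipschitz map $G$ homotopic to $f$ satisfies $\#G^{-1}(y)\ge\ind(f)$ for almost every $y$.
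\end{Proposition}

\begin{proof}
Such maps $G$ exist: embed $Y$ in a Euclidean space, approximate $f$ uniformly using a locally Lipschitz partition of unity, and project to $Y$.

Take $y$ as in Lemma \ref{lem:local}. The map $G_*:H_N(X)\to H_N(Y)\cong H_N(Y,Y\setminus\{y\})$ factors through $H_N(X,X\setminus G^{-1}(y))$. By excision, this group is the direct sum of the local homology groups at the points of the fiber. Hence
\[
f_*\alpha=\Bigl(\sum_{x\in G^{-1}(y)}\pm|\alpha|\Bigr)[Y].
\]
In particular $f_*$ kills the classes of multiplicity zero, which settles the case $m(X)=0$. Otherwise choose $\alpha$ with $|\alpha|=m(X)$. Every class differs from a multiple of $\alpha$ by a class of multiplicity zero. So $f_*\alpha$ generates $f_*H_N(X)$, and $\ind_H(f)=m(X)\,|\sum\pm1|$.
\end{proof}

\begin{Corollary}\label{cor:index}
If $\ind_H(f)>0$, then $X$ is compact, $\ind_\pi(f)>0$, and $m(X)\ind_\pi(f)$ divides $\ind_H(f)$.
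\end{Corollary}

\begin{proof}
We have $m(X)>0$, so $X$ is compact. Lift $f$ to $\widehat f:X\to\widehat Y$, where $\widehat Y$ is the cover with group $f_*\pi_1(X)$. Then $H_N(\widehat Y)\neq0$, so this cover is finite and $\ind_H(f)=\ind_\pi(f)\ind_H(\widehat f)$. Apply Proposition \ref{prop:count} to $\widehat f$.
\end{proof}

\begin{Remark}\label{rem:lc}
Suppose that $X$ is locally contractible and $m(X)>0$. Then $X$ is compact, and its singular and \v Cech cohomology agree. As $X\setminus M$ has covering dimension at most $N-2$, we get $H^N(X)\cong H^N_c(M)$. This group is generated by the class that evaluates as $\alpha\mapsto\alpha_x$. By the universal coefficient theorem, $\alpha\mapsto\alpha_x/m(X)$ is an integer multiple of that evaluation. Hence $m(X)=1$.
\end{Remark}

\section{Boundary measures and the natural map}\label{sec:natural}

There is nothing to prove in Theorem \ref{thm:main} if $\ind(f)=0$, so assume $\ind(f)>0$. By Corollary \ref{cor:index}, the group $\Gamma=f_*\pi_1(X)$ acts properly and cocompactly by isometries on both $\bX$ and $\tY$. The equivariant lift $\tf:\bX\to\tY$ is therefore a quasi-isometry. Fix $o\in\bX$, and write $h=h(\bX)$ and $D=\diam X$.

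\subsection{Patterson--Sullivan measures}

Let $n(R)=\#\{\gamma\in\Gamma:d(o,\gamma o)\le R\}$. By cocompactness, $h$ is the exponential growth rate of $n$, and $h>0$ because $\bX$ is quasi-isometric to $\tY$. Cutting a geodesic in two gives $n(R+R')\le n(R+D)\,n(R'+D)$. So $R\mapsto\log n(R+2D)$ is subadditive, whence $h<\infty$ and $n(R+2D)\ge e^{hR}$. Consequently
\[
P(s)=\sum_{\gamma\in\Gamma}e^{-s\,d(o,\gamma o)}=s\int_0^\infty e^{-sR}n(R)\,dR
\]
is finite for $s>h$ and tends to infinity as $s\downarrow h$.

Let $\mathcal F$ be the space of $1$-Lipschitz functions on $\bX$ that vanish at $o$, with locally uniform convergence. The group $\Gamma$ acts on the compact metrizable space $\Omega=\mathcal F\times(\tY\cup\partial\tY)$ by
\[
\gamma(b,\theta)=\bigl(b\circ\gamma^{-1}-b(\gamma^{-1}o),\ \gamma\theta\bigr),
\]
and the map $\iota(z)=\bigl(d(\cdot,z)-d(o,z),\,\tf(z)\bigr)$ from $\bX$ to $\Omega$ is equivariant. The measures
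\[
\mu^s_x=\frac1{P(s)}\sum_{\gamma\in\Gamma}e^{-s\,d(x,\gamma o)}\,\delta_{\iota(\gamma o)}
\]
satisfy $\mu_x^s=e^{-s\,b(x)}\mu_o^s$ and $\gamma_*\mu^s_x=\mu^s_{\gamma x}$. Let $\mu$ be a weak limit of the probability measures $\mu^s_o$ along a sequence $s\downarrow h$, and put $\mu_x=e^{-h\,b(x)}\mu$. Then
\[
\gamma_*\mu_x=\mu_{\gamma x}.
\]
Since $P(s)\to\infty$, the support $S$ of $\mu$ lies in $\mathcal F\times\partial\tY$. Each point of $S$ is a limit of points $\iota(z_j)$ with $z_j\to\infty$.

\begin{Lemma}\label{lem:PS}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The projection $S\to\partial\tY$ is onto.
\item Given $(b,\theta)\in S$, $x\in\bX$ and $t\ge0$, there is $x'\in\bX$ with $d(x,x')=t$ and $b(x')=b(x)-t$.
\item $\mu(\mathcal F\times\{\theta\})=0$ for every $\theta\in\partial\tY$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The image is nonempty, closed and $\Gamma$-invariant.

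(ii) If $\iota(z_j)\to(b,\theta)$, let $x'$ be a limit point of the points at distance $t$ from $x$ on geodesics $[x,z_j]$.

(iii) This is the usual shadow argument. Let $c$ be the ray from $\tf(o)$ to $\theta$, and choose $x_t\in\bX$ with $\tf(x_t)$ at bounded distance from $c(t)$. If $\iota(z_j)\to(b,\theta)$, the segments $[\tf(o),\tf(z_j)]$ converge to $c$. By the Morse lemma they lie at bounded Hausdorff distance from $\tf([o,z_j])$. So for large $j$ the geodesic $[o,z_j]$ passes within a distance $C$ of $x_t$, where $C$ is independent of $t$ and $b$. This gives $b(x_t)\le2C-d(o,x_t)$. Hence
\[
e^{h(d(o,x_t)-2C)}\,\mu(\mathcal F\times\{\theta\})\le\mu_{x_t}(\Omega)\le e^{hD},
\]
where the last bound follows from equivariance. Let $t\to\infty$.
\end{proof}

\subsection{The natural map \texorpdfstring{$F$}{F}}

For $x\in\bX$ define a smooth function on $\tY$ by
\[
\mathcal B_x(y)=\int_S B_\theta(y)\,d\mu_x(b,\theta).
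\]
Its Hessian is positive definite by \eqref{eq:hess} and Lemma \ref{lem:PS}(i). Along a ray $c$ we have $B_\theta(c(t))/t\to1$ unless $\theta=c(\infty)$. By Lemma \ref{lem:PS}(iii) and dominated convergence, $\mathcal B_x$ tends to infinity along every ray. Being convex, it is proper, and it has a unique minimum point $\tF(x)$. This point is characterized by
\begin{equation}\label{eq:bar}
\int_S e^{-h\,b(x)}\,\nabla B_\theta(\tF(x))\,d\mu(b,\theta)=0.
\end{equation}
The map $\tF$ is equivariant because the family $\mu_x$ is. It thus descends to a map $F:X\to Y$.

\begin{Lemma}\label{lem:lip}
The map $F$ is Lipschitz and homotopic to $f$.
\end{Lemma}

\begin{proof}
Fix $x_0\in\bX$, and let $U$ be the closed unit ball about $\tF(x_0)$. For $x,x'\in B(x_0,1)$ we have $\mu_x\ge e^{-h}\mu_{x_0}$, so there are constants $c,C>0$ with
\[
\Hess\mathcal B_x\ge cI\ \text{ on }U,\qquad |\nabla\mathcal B_x-\nabla\mathcal B_{x'}|\le C\,d(x,x').
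\]
If $C\,d(x,x_0)<c$, then $\mathcal B_x$ increases radially on $\partial U$, and so $\tF(x)\in U$. For two such points $x,x'$,
\[
c\,d(\tF(x),\tF(x'))\le|\nabla\mathcal B_x(\tF(x'))|\le C\,d(x,x').
\]
So $F$ is locally Lipschitz, and $X$ is compact. The geodesic homotopy from $\tf$ to $\tF$ is equivariant and descends to $X$.
\end{proof}

\subsection{Proof of the inequality in Theorem \ref{thm:main}}

We need the following estimate, which is proved in Section \ref{sec:jac}.

\begin{Proposition}\label{prop:jac}
For almost every $x\in\bX$ we have $\Jac\tF(x)\le(h/h_0)^N$. At almost every $x$ where equality holds,
\[
h\,d_xb=h_0\,d_x(B_\theta\circ\tF)\quad\text{for $\mu$-almost every }(b,\theta).
\]
\end{Proposition}

Proposition \ref{prop:count}, the area formula and Proposition \ref{prop:jac} give
\begin{equation}\label{eq:chain}
\ind(f)\,\HN(Y)\le\int_Y\#F^{-1}(y)\,d\HN=\int_X\Jac F\,d\HN\le\Bigl(\frac h{h_0}\Bigr)^N\HN(X).
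\end{equation}
This is \eqref{eq:main}. \qed

\section{The rigidity case}\label{sec:rigid}

Assume that equality holds in \eqref{eq:main} and that $k=\ind(f)>0$. Dilate $X$ so that $h=h_0$; this only changes the constant $K$. Equality throughout \eqref{eq:chain} means that
\begin{equation}\label{eq:ae}
\Jac F=1\ \text{ a.e. on }X,\qquad \#F^{-1}(y)=k\ \text{ for a.e. }y\in Y.
\end{equation}

\subsection{\texorpdfstring{$F$}{F} is a submetry}

\begin{Lemma}\label{lem:submetry}
The map $F$ is $1$-Lipschitz. For all $x\in X$ and $y\in Y$ there is $x'\in F^{-1}(y)$ with $d(x,x')=d(F(x),y)$.
\end{Lemma}

\begin{proof}
By Proposition \ref{prop:jac} and Fubini's theorem, for $\mu$-almost every $(b,\theta)$ the function $b-B_\theta\circ\tF$ has zero differential almost everywhere. It is constant by (R3). By continuity in $(b,\theta)$,
\begin{equation}\label{eq:horo}
B_\theta(\tF(x))-B_\theta(\tF(x'))=b(x)-b(x')
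\end{equation}
for all $x,x'\in\bX$ and all $(b,\theta)\in S$.

Fix $x\in\bX$ and $y\in\tY$, and put $t=d(\tF(x),y)$. Let $\theta$ be the endpoint of a ray from $\tF(x)$ through $y$. Then $y$ is the only point of the closed $t$-ball about $\tF(x)$ at which $B_\theta$ takes the value $B_\theta(\tF(x))-t$. By Lemma \ref{lem:PS}(i), there is $b$ with $(b,\theta)\in S$.

If $y=\tF(x')$, then \eqref{eq:horo} gives $t=b(x)-b(x')\le d(x,x')$. So $\tF$ is $1$-Lipschitz. For arbitrary $y$, take $x'$ from Lemma \ref{lem:PS}(ii). Then $\tF(x')$ lies in the closed $t$-ball, and \eqref{eq:horo} shows that $\tF(x')=y$. Both properties pass to $F$, by choosing lifts that realize the distances in $X$ and $Y$.
\end{proof}

\subsection{Proof of the equality case in Theorem \ref{thm:main}}

By Lemma \ref{lem:submetry}, for all $x\in X$, $y\in Y$ and $r>0$,
\[
F(B(x,r))=B(F(x),r),\qquad F^{-1}(B(y,r))=\bigcup_{x\in F^{-1}(y)}B(x,r).
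\]
Fix $y\in Y$. If its fiber contains $j$ points, then disjoint small balls about them all map onto a ball about $y$. Hence $j\le k$ by \eqref{eq:ae}. On the other hand, \eqref{eq:area} and \eqref{eq:ae} give
\[
k\,\HN(B(y,r))=\HN\bigl(F^{-1}(B(y,r))\bigr)\le\sum_{x\in F^{-1}(y)}\HN(B(x,r)).
\]
Divide by $\omega_Nr^N$ and let $r\to0$. By (R1), the fiber has at least $k$ points. So every fiber has exactly $k$ points.

Let $F^{-1}(y)=\{x_1,\dots,x_k\}$, and choose $r$ so that the balls $B(x_i,r)$ are disjoint. Each maps onto $B(y,r)$, and the count of preimages shows that it does so bijectively. Let $x,x'\in B(x_i,r/3)$. Lemma \ref{lem:submetry} provides a preimage of $F(x')$ at distance $d(F(x),F(x'))<2r/3$ from $x$. This preimage lies in $B(x_i,r)$, so it is $x'$. Thus $F$ maps each $B(x_i,r/3)$ isometrically onto $B(y,r/3)$.

We have shown that $F$ is a locally isometric covering with $k$ sheets. As $X$ is a length space, it is a Riemannian cover of $Y$. Since $f$ is homotopic to $F$, we also get $\ind_\pi(f)=\ind_H(f)=k$. \qed

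\section{Necessity of the factor \texorpdfstring{$m(X)$}{m(X)}}\label{sec:example}

We attach to $Y$ a shrinking sequence of rational homology spheres. The geometry is a variant of the examples of Perelman \cite{Per} and Menguy \cite{Men}. The homological effect is in the spirit of Barratt--Milnor \cite{BM}.

\subsection{A building block}

Let $V$ be the unit tangent bundle of $S^4$, and let $V^0$ be the complement of an open disc in $V$. Then $V^0$ is simply connected, and its only nonzero reduced homology group is $H_3=\Z/2$. We use three known results. Signs are chosen so that a Euclidean ball has positive principal curvatures.

\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item Linear $S^3$-bundles over $S^4$ have core metrics \cite{Bur20}, \cite[Theorem C]{Rei}. That is, $V^0$ has a metric with $\Ric>0$ whose boundary is a unit round sphere with principal curvatures greater than some $\rho\in(0,1/2)$.
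\item Let $\Sigma$ be a rotationally symmetric $6$-sphere with sectional curvature greater than $1$, poles at distance $\pi R$, and orbits of radius at most $r$. If $\rho<R$ and $r^5<\rho^6$, then $S^6\times[0,1]$ has a metric with $\Ric>0$ and the following ends. One is $\Sigma$, with principal curvatures greater than $1$. The other is round of radius $\rho/\lambda$, with all principal curvatures equal to $-\lambda$, for some $\lambda>0$. This is Perelman's neck \cite{Per}; see also \cite{Bur19}.
\item Two manifolds with $\Ric>0$ can be glued along isometric compact boundaries, keeping $\Ric>0$, if the sum of the second fundamental forms is positive definite. The metric changes only in an arbitrarily small neighborhood of the seam \cite[Section 4]{Per}.
\end{enumerate}

\begin{Lemma}\label{lem:block}
For $\Sigma$ as in \textup{(P2)}, there is a complete manifold with $\Ric\ge0$ which, outside a compact copy of $V^0$, is isometric to the cone over $\Sigma$ minus a ball about its vertex.
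\end{Lemma}

\begin{proof}
Scale the metric of (P1) by the length factor $\rho/\lambda$ and glue it to the neck by (P3). Choose $\eta>1$ smaller than all principal curvatures of the remaining boundary, and such that $\Sigma$ has sectional curvature greater than $\eta^2$. Let $\phi$ be smooth and concave on $[0,\infty)$, with $\phi(0)=1$, $\phi'(0)=\eta$, $\phi''(0)<0$, and $\phi'=1$ on $[1,\infty)$. The metric $dt^2+\phi(t)^2g_\Sigma$ has $\Ric\ge0$, strictly so near $t=0$, and it is conical for $t\ge1$. Its boundary is $\Sigma$, with principal curvatures $-\eta$. Attach it by (P3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:example}}

\emph{Step 1: a convex graph with infinitely many vertices.}
Write points of $\R^7$ as $(\xi,z)\in\R\times\R^6$, and fix $c\ge1$ with $(2/c)^5<\rho^6$. We use only sufficiently large indices $j$. For $a=a_j=4^{-j}$, set $p_j=(a,0)$ and
\[
w=\xi^2+2c\sqrt{\xi^8+|z|^2},\qquad w_j=2a\xi-a^2+a^3+c\sqrt{a^4(\xi-a)^2+|z|^2}.
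\]
These functions are convex, and they are smooth except at $0$ and $p_j$ respectively. At $p_j$ we have $w_j-w=a^3-2ca^4>a^3/2$. Outside $B(p_j,a/4)$, either $|\xi-a|\ge a/8$ or $|z|\ge a/8$, and so
\[
w-w_j\ge(\xi-a)^2-ca^2|\xi-a|+c|z|-a^3>a^3.
\]
Let $\max_\delta(s,t)$ be a regularized maximum: it is smooth, convex, nondecreasing in each variable, at least $\max(s,t)$, and equal to $\max(s,t)$ when $|s-t|\ge\delta$. The balls $B(p_j,a_j/4)$ are disjoint. Hence the convex function
\[
u=\sup_j\ \operatorname{max}_{a_j^3/2}(w,w_j)
\]
is smooth away from $0$ and the $p_j$, and it equals $w_j$ near $p_j$.

The graph of $u$ has nonnegative curvature where it is smooth. Near $p_j$ it is a translate of the cone $t=2a\xi+c\sqrt{a^4\xi^2+|z|^2}$. The link $\Sigma_j\subset S^7$ of this cone is $O(6)$-invariant with definite second fundamental form, so its curvature exceeds $1$. On $\Sigma_j$ we have $c|z|\le|t|+2a|\xi|\le2$, and the poles are nearly antipodal. Thus (P2) applies to $\Sigma_j$.

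\emph{Step 2: the space and the map.}
Identify the closed unit ball $\mathbf D\subset\R^7$ with the part of the graph above it. By Lemma \ref{lem:block} and scaling, we can replace a small cone ball $\mathbf D_j\subset B(p_j,a_j/4)$ about $p_j$ by a copy $V_j$ of $V^0$, whose diameter and volume are at most $a_j$. Doing so for all $j$ gives a compact length space $E$, which is smooth with $\Ric\ge0$ away from $0$.

Next replace $u$ by $\max_{a_J^2}(u,3a_J^2)$. This function is constant near $0$ and near the $p_j$ with $j\ge J$, and it equals $u$ outside $B(0,3a_J)$. Inserting only the $V_j$ with $j<J$ gives a smooth manifold $E_J$ with $\Ric\ge0$. It agrees with $E$ outside sets whose diameters tend to zero as $J\to\infty$.

Identify $\mathbf D$ with an $\eps$-ball of $Y$ by normal coordinates. Replace this ball by $\eps E$, interpolating between the two metrics on $\mathbf D\setminus\frac12\mathbf D$, and call the result $X$. The same operation with $E_J$ gives closed manifolds that converge to $X$, with lower Ricci and volume bounds independent of $J$. Hence $(X,d,\mathcal H^7)$ is an $\RCD(K,7)$ space without boundary \cite[Theorem 1.10]{KM}.

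Let $f:X\to Y$ map each $V_j$ to the disc $\mathbf D_j$ and be the identity elsewhere. It is a homeomorphism over $Y\setminus\mathbf D$, so $\ind_H(f)=m(X)$. Also $\mathcal H^7(X)\le\mathcal H^7(Y)+O(\eps^7)$.

The cover $\bX$ is obtained by making the same replacement in every lift of the $\eps$-ball to $\tY$. These lifts are separated by a distance bounded below independently of small $\eps$. A path of length $\ell$ in $\bX$, with endpoints outside them, therefore meets at most $1+O(\ell)$ of them. It can be rerouted in $\tY$ at a cost of $2\eps$ for each. Counting orbit points gives $h(\bX)\le(1+O(\eps))\,h(\tY)$. The inequality of Theorem \ref{thm:example} thus holds for small $\eps$. It remains to prove that $m(X)$ is even and nonzero.

\emph{Step 3: every multiplicity is even.}
Suppose that $\alpha\in H_7(X)$ has odd multiplicity. Let $\pi_j:X\to V$ collapse the complement of the interior of $V_j$ to a point. Since $X\setminus\{0\}$ is a connected manifold, $(\pi_j)_*\alpha$ is an odd multiple of $[V]$. By Poincar\'e duality there are $\sigma\in H^3(V;\Z/2)$ and $\tau\in H^4(V;\Z/2)$ with $\sigma\cup\tau\neq0$. Then
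\[
\langle\pi_i^*\sigma\cup\pi_j^*\tau,\ \alpha\rangle=\delta_{ij},
\]
because for $i\ne j$ the map $(\pi_i,\pi_j)$ factors through $V\vee V$. But $\alpha$ is the image of a class on a finite complex, so this pairing has finite rank. This is a contradiction.

\emph{Step 4: some multiplicity is nonzero.}
By Serre's finiteness theorem, $\pi_6(V^0)$ has finite order $n$. Let $\omega:\mathbf D\to\mathbf D$ multiply the polar angle in the last two coordinates by $n$. It preserves $\xi$ and $|z|$. Hence it preserves each $\mathbf D_j$ and its complement, and it has degree $n$ on each $\partial\mathbf D_j$ and on $\partial\mathbf D$.

The restriction of $\omega$ to $\partial\mathbf D_j=\partial V_j$ is thus null-homotopic in $V_j$, and extends to a map $\mathbf D_j\to V_j$. Together with $\omega$, these extensions define a map $g:\mathbf D\to E$. It is continuous at $0$ because $\diam V_j\to0$. Add the chain $g_*[\mathbf D]$, $n$ times the fundamental chain of $Y\setminus\operatorname{int}\mathbf D$, and a correcting chain in $\partial\mathbf D$. The sum is a cycle of multiplicity $n$. \qed

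\section{Proof of Proposition \ref{prop:jac}}\label{sec:jac}

We recall the statement.

\begin{Restated}
For almost every $x\in\bX$ we have $\Jac\tF(x)\le(h/h_0)^N$. At almost every $x$ where equality holds, $h\,d_xb=h_0\,d_x(B_\theta\circ\tF)$ for $\mu$-almost every $(b,\theta)$.
\end{Restated}

We first prove the determinant inequality of \cite{BCG95,Ruan}, starting with a scalar estimate.

\begin{Lemma}\label{lem:scalar}
Let $N\ge3$. Among positive numbers $\lambda_1,\dots,\lambda_N$ with sum $1$, the product $\prod_i(1-\lambda_i)^{N-1}/\lambda_i$ is smallest exactly when all $\lambda_i=1/N$.
\end{Lemma}

\begin{proof}
For $0<\eps\le1/N$, the product attains a minimum on the compact set where all $\lambda_i\ge\eps$. Suppose that at a minimum point the least entry $a$ and the greatest entry $a'$ differ. Replacing them by $a+t$ and $a'-t$ stays in the set for small $t>0$. The logarithmic derivative at $t=0$ is
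\[
(a'-a)\left(\frac{N-1}{(1-a)(1-a')}-\frac1{aa'}\right).
\]
It is negative, since $1-a'\ge(N-1)a$ and $1-a>a'$. This is a contradiction.
\end{proof}

\begin{Lemma}\label{lem:det}
Let $\sigma$ be a probability measure on the unit sphere of $T_y\tY$. Put
\[
H=\int v\otimes v\,d\sigma,\qquad Q=\int\Pi_v\,d\sigma,\qquad L=I-H+Q,
\]
and assume that $H$ is positive definite. Then
\[
\det L\ge(h_0/N)^N\det(NH)^{1/2}.
\]
Equality implies $H=I/N$ and $L=(h_0/N)I$.
\end{Lemma}

\begin{proof}
Since $\tr H=1$, the number $\delta=\det(NH)^{1/N}$ lies in $(0,1]$. Lemma \ref{lem:scalar}, applied to the eigenvalues of $H$, says that
\begin{equation}\label{eq:real}
\det(I-H)^{1/N}\ge\frac{N-1}{N}\,\delta^{1/(N-1)},
\end{equation}
with equality only for $H=I/N$.

To estimate $Q$, consider
\[
\beta(u,v)=\tfrac13\bigl(-\langle R(u,v)v,u\rangle-|u\wedge v|^2\bigr).
\]
This function is symmetric in $u$ and $v$, and is a quadratic form in each. For unit $v$ it equals $\langle\Pi_vu,u\rangle$, because $-R(\cdot,v)v=I-v\otimes v+3\Pi_v$. Let $(e_j)$ and $(u_i)$ be orthonormal eigenbases of $H$ and $Q$, and let $\lambda_j$ be the eigenvalues of $H$. The eigenvalues of $Q$ are then
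\begin{equation}\label{eq:Q}
\langle Qu_i,u_i\rangle=\int\beta(u_i,v)\,d\sigma(v)=\sum_j\beta(u_i,e_j)\,\lambda_j.
\end{equation}
The matrix $\beta(u_i,e_j)$ has nonnegative entries. By symmetry, all its row and column sums equal $\tr\Pi_v=q$. If $q>0$, the weighted inequality of arithmetic and geometric means bounds \eqref{eq:Q} below by $q\prod_j\lambda_j^{\beta(u_i,e_j)/q}$. Multiplying over $i$ gives $\det Q\ge q^N\det H$, which also holds when $q=0$.

Now use Minkowski's determinant inequality, and then the weighted inequality of means again:
\begin{align*}
(\det L)^{1/N}&\ge\det(I-H)^{1/N}+(\det Q)^{1/N}\\
&\ge\frac{N-1}N\,\delta^{1/(N-1)}+\frac qN\,\delta
\ \ge\ \frac{h_0}N\,\delta^{(1+q)/h_0}\ \ge\ \frac{h_0}N\,\delta^{1/2}.
\end{align*}
The last step holds because $N\ge q+3$ is equivalent to $2(1+q)\le h_0$. Equality forces equality in \eqref{eq:real}, so $H=I/N$. Then $Q=(q/N)I$ by \eqref{eq:Q}, and $L=(h_0/N)I$.
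\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:jac}]
The computation follows \cite{BCG96,Storm}. By Fubini's theorem, at almost every $x$ both $\tF$ and $\mu$-almost every $b$ are differentiable, with $|d_xb|\le1$. Fix such a point. Let $\sigma=\mu_x/\mu_x(\Omega)$, and regard
\[
v=\nabla B_\theta(\tF(x)),\qquad w=\nabla b(x)
\]
as functions of $(b,\theta)$. Define $H$ and $L$ from the distribution of $v$ as in Lemma \ref{lem:det}. By Lemma \ref{lem:PS}(i), $H$ is positive definite. Define $A:T_x\bX\to T_{\tF(x)}\tY$ by $Au=\int\langle w,u\rangle\,v\,d\sigma$.

In local coordinates on $\tY$, the integrand of \eqref{eq:bar} is Lipschitz near $x$, uniformly in $(b,\theta)$. We may therefore differentiate under the integral sign. By \eqref{eq:hess} this gives
\begin{equation}\label{eq:dF}
L\circ d_x\tF=hA.
\end{equation}
Expanding the square shows that
\begin{equation}\label{eq:square}
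\tr(A^*H^{-1}A)+\int|w-A^*H^{-1}v|^2\,d\sigma=\int|w|^2\,d\sigma\le1.
\end{equation}
The positive semidefinite operator $A^*H^{-1}A$ thus has trace at most $1$, and so has determinant at most $N^{-N}$. Equivalently, $|\det A|\le N^{-N}\det(NH)^{1/2}$. With \eqref{eq:dF} and Lemma \ref{lem:det} we obtain
\[
\Jac\tF(x)=\frac{h^N|\det A|}{\det L}\le\Bigl(\frac h{h_0}\Bigr)^N.
\]

If equality holds, then $H=I/N$, $L=(h_0/N)I$, and $A^*H^{-1}A$ has trace $1$. By \eqref{eq:square}, $w=NA^*v$ almost everywhere, and by \eqref{eq:dF}, $h_0\,d_x\tF=hNA$. Hence $h\,w=h_0\,(d_x\tF)^*v$ for $\mu$-almost every $(b,\theta)$. This is the asserted identity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} M.~G.~Barratt, J.~Milnor, \emph{An example of anomalous singular homology}, Proc. Amer. Math. Soc. 13 (1962), 293--297.

\bibitem{BCG95} G.~Besson, G.~Courtois, S.~Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. 5 (1995), 731--799.

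\bibitem{BCG96} G.~Besson, G.~Courtois, S.~Gallot, \emph{Minimal entropy and Mostow's rigidity theorems}, Ergodic Theory Dynam. Systems 16 (1996), 623--649.

\bibitem{BH} M.~Bridson, A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{Bur19} B.~L.~Burdick, \emph{Ricci-positive metrics on connected sums of projective spaces}, Differential Geom. Appl. 62 (2019); arXiv:1705.05055.

\bibitem{Bur20} B.~L.~Burdick, \emph{Metrics of positive Ricci curvature on the connected sums of products with arbitrarily many spheres}, Ann. Global Anal. Geom. 58 (2020); arXiv:1811.11906.

\bibitem{CMMP} N.~Cavallucci, D.~Marti, A.~Mondino, R.~Perales, \emph{Orientability of metric manifolds and metric spaces with curvature bounds}, arXiv:2610.03968.

\bibitem{CC} J.~Cheeger, T.~Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997), 406--480.

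\bibitem{Source} C.~Connell, X.~Dai, J.~N\'u\~nez-Zimbr\'on, R.~Perales, P.~Su\'arez-Serrato, G.~Wei, \emph{Volume entropy and rigidity for $\RCD$-spaces}, arXiv:2411.04327 (November 2024).

\bibitem{Coo} M.~Coornaert, \emph{Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. 159 (1993), 241--270.

\bibitem{DPG} G.~De Philippis, N.~Gigli, \emph{Non-collapsed spaces with Ricci curvature bounded from below}, J. \'Ec. polytech. Math. 5 (2018), 613--650.

\bibitem{DE} A.~Douady, C.~Earle, \emph{Conformally natural extension of homeomorphisms of the circle}, Acta Math. 157 (1986), 23--48.

\bibitem{Fed} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{KM} V.~Kapovitch, A.~Mondino, \emph{On the topology and the boundary of $N$-dimensional $\RCD(K,N)$ spaces}, Geom. Topol. 25 (2021), 445--495; arXiv:1907.02614.

\bibitem{Kir} B.~Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. 121 (1994), 113--123.

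\bibitem{LW} F.~Ledrappier, X.~Wang, \emph{An integral formula for the volume entropy with applications to rigidity}, J. Differential Geom. 85 (2010); arXiv:0911.0370.

\bibitem{LiWang} N.~Li, F.~Wang, \emph{Lipschitz-volume rigidity on limit spaces with Ricci curvature bounded from below}, Differential Geom. Appl. 35 (2014), 50--55.

\bibitem{Men} X.~Menguy, \emph{Noncollapsing examples with positive Ricci curvature and infinite topological type}, Geom. Funct. Anal. 10 (2000), 600--627.

\bibitem{MN} A.~Mondino, A.~Naber, \emph{Structure theory of metric measure spaces with lower Ricci curvature bounds}, J. Eur. Math. Soc. 21 (2019), 1809--1854.

\bibitem{Per} G.~Perelman, \emph{Construction of manifolds of positive Ricci curvature with big volume and large Betti numbers}, in Comparison Geometry, MSRI Publ. 30 (1997), 157--163.

\bibitem{Raj} T.~Rajala, \emph{Local Poincar\'e inequalities from stable curvature conditions on metric spaces}, Calc. Var. Partial Differential Equations 44 (2012), 477--494.

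\bibitem{Rei} P.~Reiser, \emph{Generalized surgery on Riemannian manifolds of positive Ricci curvature}, Trans. Amer. Math. Soc. 376 (2023); arXiv:2103.05517.

\bibitem{Ruan} Y.~Ruan, \emph{The Cayley hyperbolic space and volume entropy rigidity}, Math. Z. 306 (2024), Paper No. 4.

\bibitem{Sam} A.~Sambusetti, \emph{Minimal entropy and simplicial volume}, Manuscripta Math. 99 (1999), 541--560.

\bibitem{Storm} P.~A.~Storm, \emph{The barycenter method on singular spaces}, Comment. Math. Helv. 82 (2007), 133--173.

\bibitem{Sturm} K.-T.~Sturm, \emph{On the geometry of metric measure spaces. II}, Acta Math. 196 (2006), 133--177.

\bibitem{Wang} J.~Wang, \emph{$\RCD^*(K,N)$ spaces are semi-locally simply connected}, J. Reine Angew. Math. 806 (2024), 1--7.

\end{thebibliography}

\end{document}
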